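\documentclass[3p,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\den}[1]{[\![#1]\!]}

\begin{document}
\begin{frontmatter}
\title{\textbf{Cram\'er-type large deviations and non-uniform rates of convergence to Rosenblatt-type distribution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the relative error of the Rosenblatt-type approximation for upper tails of integral functionals of long-range dependent Gaussian fields. The main result is an analogue of the Cram\'er--Petrov theorem. It holds from bounded arguments up to deviations proportional to the volume of the observation window, and it determines the exact zone of Rosenblatt-type convergence. We also obtain a non-uniform bound of optimal order for all square-integrable functions of Hermite rank two. The only condition on the field is regular variation of its covariance function.
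\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider a Gaussian random field $\eta$ on $\R^d$ whose covariance decays like $\|x\|^{-\alpha}$, $0<\alpha<d/2$, and a function $G$ of Hermite rank two. By the non-central limit theorem of Taqqu \cite{ta} and Dobrushin and Major \cite{dob}, the normalized integral $X_r$ of $G(\eta)$ over a window of size $r$ converges to a Rosenblatt-type random variable $X$. Sojourn measures of $|\eta|$ are a typical example. Properties of the limit are studied in \cite{lrt}.

Error bounds for Hermite variations of fractional Brownian motion were given in \cite{bre}. For random fields and general $G$, Anh, Leonenko and Olenko \cite{alo} proved that the Kolmogorov distance between $X_r$ and $X$ is $o(r^{-\varkappa})$ for
\begin{equation}\label{old}
\varkappa<\frac13\min\left(\frac{\alpha(d-2\alpha)}{d-\alpha},\varkappa_1\right),\qquad \varkappa_1\le 2q.
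\end{equation}
Here $q$ is the order of the remainder in the slowly varying factor of the covariance. They required a convex window and an expansion of the spectral density, and they pointed to non-uniform estimates as a possible generalization. The paper \cite{alov} extends their scheme to higher ranks and to more general slowly varying factors.

A uniform bound says nothing about tail probabilities smaller than the bound itself, that is, about $P(X_r>x)$ for $x$ beyond a multiple of $\log r$. For sums of independent variables this gap is closed by non-uniform estimates and by the Cram\'er--Petrov theorem, see \cite{pet}. Results of the latter type are known for linear random fields with a Gaussian limit \cite{bsx}, and for certain non-normal limits accessible by Stein's method \cite{szz}. We are not aware of such a result for Rosenblatt-type limits.

In this paper we obtain the asymptotics of $P(X_r>x)/P(X>x)$, with an error bound, for all $x$ up to order $r^\alpha$. The Gaussian-limit formula changes in an essential way. The Cram\'er series is in powers of $\sqrt{x/r^\alpha}$, and it enters twice, because a deviation can be produced by a positive or by a negative shift of the field. We also prove a non-uniform bound for every $G$ covered by \cite{alo}. Under the hypotheses of \cite{alo} it replaces (\ref{old}) by $\min(\alpha,d-2\alpha,q)$, up to a logarithm in two boundary cases. No smoothness of $G$, convexity of the window or spectral density is needed.

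Several classical ideas are used. We shift the field to the minimizer of the action, as in Laplace's method for Gaussian integrals \cite{ell}. Variational problems of the same kind govern large deviations of the Gaussian free field \cite{bol}. We also disintegrate the Gaussian measure along rays, as in the stratification method \cite{dls}, and isolate the largest eigenvalue of a quadratic form, as in \cite{zol}. The main new steps are Lemmas~\ref{key} and \ref{tail}, which control the remainder for non-smooth $G$.

Section~\ref{s2} fixes the notation. Section~\ref{s3} contains the assumptions and the auxiliary results. The main theorems are stated and proved in Section~\ref{s4}. Their sharpness is examined in Section~\ref{s5}, and Section~\ref{s6} lists what remains open.

\section{Notations}\label{s2}

We write $a\lesssim b$ or $a={\cal O}(b)$ if $|a|\le Cb$ for all sufficiently large $r$. The constants $C,c>0$ may change from line to line. They do not depend on $r$, nor on other variable objects as long as these satisfy the stated bounds. The symbols $Z,Z_1,Z_2,\dots$ denote independent standard normal variables with density $\phi$, and $\|\cdot\|_p$ is the $L_p$-norm of a random variable.

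Let $\Delta\subset\R^d$ be a bounded Borel set of positive measure and diameter $D$, and let $\Delta(r)=r\Delta$. Integrals in $y$ and $y'$ are over $\Delta$ unless another domain is shown.

Let $H_j$ be the Hermite polynomials. If $\E G^2(Z)<\infty$, put $C_j=\E G(Z)H_j(Z)$. We write $H{\rm rank}\,G=2$ if $C_0=C_1=0$ and $C_2\ne0$.

For $0<\alpha<d/2$ the operator $\cK$ on $L_2(\Delta)$ with kernel $\|y-y'\|^{-\alpha}$ is Hilbert--Schmidt and positive definite. Its kernel is positive, so by the Perron--Frobenius theorem its eigenvalues satisfy $\lambda_1>\lambda_2\ge\lambda_3\ge\dots>0$, and the first normalized eigenfunction $\varphi$ is positive. It is also bounded.

\begin{definition}
The Rosenblatt-type distribution is the law of $X=\sum_{j\ge1}\lambda_j(Z_j^2-1)$.
\end{definition}

This is the diagonal form of the double Wiener--It\^o integral $X_2(\Delta)$ of \cite{alo}, see \cite{lrt}.

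For an isonormal process $W$, let $I_2(T)$ be the double integral of a symmetric Hilbert--Schmidt operator $T$. Polynomials $\Pi$ in $W$ of degree at most two satisfy $\E\exp(|\Pi|/(C\|\Pi\|_2))\le2$ by hypercontractivity. We need three further facts.

\begin{itemize}
\item[(G1)] \cite{bor} Let $Y$ be a centred Gaussian element of a separable Hilbert space, and let $\cal U$ be its Cameron--Martin unit ball. If $P(Y\in{\cal A})\ge1/2$, then $P(Y\in{\cal A}+t\,{\cal U})\ge1-e^{-t^2/2}$.
\item[(G2)] \cite[Theorem 1]{cdp} If a centred Gaussian vector $(Y_i)$ has covariance matrix $T\le{\rm diag}(p_iT_{ii})$, then $\E\prod f_i(Y_i)\le\prod\|f_i(Y_i)\|_{p_i}$ for measurable $f_i\ge0$.
\item[(G3)] \cite[Section 2]{nn} Let $p\ge2$, $\|h\|=1$, and let $f$ have Hermite rank at least three. Then $f(W(h))=\boldsymbol\delta^3(f_3(W(h))h^{\otimes3})$, where $\boldsymbol\delta$ is the divergence and $\|f_3^{(j)}(Z)\|_p\lesssim\|f(Z)\|_p$ for $j\le3$. Moreover, Meyer's inequality $\|\boldsymbol\delta^3(U)\|_p\lesssim\sum_{j\le3}\|\mathrm D^jU\|_p$ holds, where $\mathrm D$ is the Malliavin derivative.
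\end{itemize}

\section{Assumptions and auxiliary results}\label{s3}

\begin{assumption}\label{a1}
The field $\eta(x)$, $x\in\R^d$, is measurable, mean square continuous, homogeneous, isotropic, centred and Gaussian. Its covariance function satisfies $B(0)=1$ and $B(x)=\|x\|^{-\alpha}L(\|x\|)$, where $0<\alpha<d/2$ and $L$ is slowly varying at infinity.
\end{assumption}

Assumption~\ref{a1} is in force throughout. The next one plays the role of Cram\'er's condition and is used only where stated.

\begin{assumption}\label{a2}
$|G(w)|\le C(1+|w|)^{p_0}$ for some $p_0<2d/\alpha$.
\end{assumption}

Since $2d/\alpha>4$, we may take $p_0\ge4$. For $H{\rm rank}\,G=2$ put
\[
K_r=\int_{\Delta(r)}G(\eta(x))\dd x,\qquad X_r=\frac{2K_r}{C_2\,r^{d-\alpha}L(r)},\qquad \ve=\big(r^{-\alpha}L(r)\big)^{1/2}.
\]
In the proofs we replace $G$ by $2G/C_2$, so that $C_2=2$ and $X_r=\ve^{-2}\int G(\eta(ry))\dd y$. Let $B_r(y)=\ve^{-2}B(ry)$ and $B_\infty(y)=\|y\|^{-\alpha}$, and define
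\[
\tau^2=\ve^2\!\!\int_{\|y\|\le D}\!\!|B_r|^3\dd y,\quad
\omega=\!\!\int_{\|y\|\le D}\!\!|B_r-B_\infty|(|B_r|+B_\infty)\dd y,\quad
\omega'=\!\!\int_{\|y\|\le D}\!\!|B_r-B_\infty|\dd y,
\]
\begin{equation}\label{delta}
\delta_r=\tau^2+\omega+r^{-2d/3}\ve^{-2}(\log r)^{2/3}.
\end{equation}
By Potter's bounds \cite[Theorem 1.5.6]{bin} and $|B|\le1$, we have $|B_r(y)|\lesssim\|y\|^{-\alpha'}$ on bounded sets for every $\alpha'>\alpha$. Hence $B_r\to B_\infty$ locally in $L_p$ for $p<d/\alpha$. It follows that $\delta_r\to0$, $\ve\lesssim\tau$ and $\omega'\lesssim\omega$.

\begin{rem}\label{expl}
The hypotheses of \cite{alo} imply $L(r)=L_\infty+{\cal O}(r^{-q})$ with $L_\infty>0$. Then $|B_r-B_\infty|\lesssim B_\infty\min(1,(r\|y\|)^{-q})$ for $\|y\|\le D$, and integration gives
\[
\delta_r\lesssim r^{-\min(\alpha,\,d-2\alpha,\,q)},\qquad \omega'\lesssim r^{-\min(q,\,d-\alpha)}\log r .
\]
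The first bound carries an extra factor $\log r$ if $\alpha=d/3$ or $q=d-2\alpha$. The last term of (\ref{delta}) is ${\cal O}(\tau^2)$ in this setting.
\end{rem}

Let $\cK_r$ be the operator with kernel $B_r(y-y')$, and let $\lambda_{1,r}\ge\lambda_{2,r}\ge\dots$ be its eigenvalues. The norm of $\cK_r-\cK$ is at most $\omega'$, both on $L_2(\Delta)$ and on $L_\infty(\Delta)$. Therefore
\begin{equation}\label{eig}
\sup_j|\lambda_{j,r}-\lambda_j|\le\omega',\qquad \sum_j\lambda_{j,r}^2-\sum_j\lambda_j^2={\cal O}(\omega).
\end{equation}

Write $\eta(ry)=\ve W(k_y)$, where $W$ is isonormal on the Hilbert space $\cH$ generated by the field and $\langle k_y,k_{y'}\rangle=B_r(y-y')$. For $h\in\cH$ put $h(y)=\langle h,k_y\rangle$. Duality and Young's inequality give
\begin{equation}\label{young}
\|h(\cdot)\|_{L_p(\Delta)}\lesssim\|h\|,\qquad 2\le p<2d/\alpha .
\end{equation}
The operator $A=\int k_y\otimes k_y\dd y$ has the non-zero eigenvalues of $\cK_r$, and
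\[
Q_r:=\ve^{-2}\int H_2(\eta(ry))\dd y=I_2(A).
\]

Call a unit vector $e$ \emph{regular} if $e=\int f(y)k_y\dd y$ with $\|f\|_{L_2(\Delta)}\lesssim1$. Then $\sup_y|e(y)|\lesssim1$ and $|\langle h,e\rangle|\lesssim\|A^{1/2}h\|$. The first eigenvector $e_1$ of $A$ is regular.

We shall condition on $W(e)$. So let $\cH_0$ be either $\cH$ or the orthogonal complement of a regular vector $e$, let $P_0$ be the projection on $\cH_0$, and set
\[
k^0_y=P_0k_y,\quad \eta_0(y)=\ve W(k_y^0),\quad v(y)=\E\eta_0^2(y),\quad A_0=P_0AP_0,\quad Q=I_2(A_0).
\]
Then $v(y)=1+{\cal O}(\ve^2)$ and
\begin{equation}\label{reg}
\|A_0^{1/2}P_0h\|\lesssim\|A^{1/2}h\|,\qquad \|A_0^{1/2}k_y^0\|\lesssim1 .
\end{equation}
The eigenvalues of $A_0$ satisfy $\lambda_j^0\ge\lambda_{j+1,r}$, so each of them stays away from zero. A fixed number $\mu>0$ is \emph{admissible} if $2\mu\lambda_1^0$ is bounded by a constant less than one.

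For a function $g(y,w)$, with $\phi_v$ the $N(0,v)$ density, put
\[
S[g]=\ve^{-2}\int g(y,\eta_0(y))\dd y,\qquad c_n(g)=(-1)^n\int_\R g(y,w)\,\phi^{(n)}_{v(y)}(w)\dd w .
\]
Up to the factor $v^{n/2}$, the $c_n(g)$ are the Hermite coefficients of $g(y,\cdot)$. We say that $g$ has \emph{rank three} if $c_0=c_1=c_2=0$ for all $y$. Derivatives and convolutions of $g$ are taken in $w$. Finally, $\den{Y}_z$ denotes the density of the measure $\E[Y;Q\in\mathrm dz]$.

\begin{lemma}\label{comp}
Let $Y=\sum t_j(Z_j^2-1)$ and $Y'=\sum t'_j(Z_j^2-1)$, where the sequences are non-increasing and bounded in $\ell_2$, and each term stays away from zero as $r\to\infty$. Let $2\mu\max(t_1,t_1')$ be bounded by a constant less than one. Then $M(\zeta)=\E e^{\zeta Y}$ is ${\cal O}((1+|\zeta|)^{-n})$ on the lines ${\rm Re}\,\zeta=\pm\mu$ for every $n$, the density of $Y$ is ${\cal O}(e^{-\mu|z|})$, and
\[
P(Y>z)-P(Y'>z)\lesssim\Big(\Big|\sum t_j^2-\sum t_j'^2\Big|+\sup_j|t_j-t_j'|\Big)e^{-\mu|z|}.
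\]
\end{lemma}

\begin{proof}
The decay of $M$ follows from $M(\zeta)=\prod(1-2\zeta t_j)^{-1/2}e^{-\zeta t_j}$. The function $t\mapsto-\frac12\log(1-2\zeta t)-\zeta t-\zeta^2t^2$ has derivative $4\zeta^3t^2/(1-2\zeta t)$. Hence $\log M-\log M'$ is bounded by $C(1+|\zeta|)^3$ times the bracket in the statement. Now use $|M-M'|\le|\log M-\log M'|\max(|M|,|M'|)$ and invert the Laplace transforms along ${\rm Re}\,\zeta=\mu\,{\rm sign}\,z$.
\end{proof}

\begin{lemma}\label{corr}
The correlation $\gamma$ of $\eta_0(y)$ and $\eta_0(y')$ satisfies $1-\gamma^2\ge c\min(1,r^2\|y-y'\|^2)$.
\end{lemma}

\begin{proof}
The function $B$ is continuous, isotropic and tends to zero. Its spectral representation therefore gives $1-B(x)\ge c\min(1,\|x\|^2)$ and $1+B(x)\ge c$. This settles the case $\cH_0=\cH$. In the other case it suffices to show that the projection of $e$ on the plane spanned by $k_y,k_{y'}$ is uniformly $o(1)$, since $P_0$ is then almost an isometry on this plane.

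With $x=r(y-y')$, the vectors $h_\pm=\ve(k_y\pm k_{y'})/\sqrt{2\pm2B(x)}$ form an orthonormal basis of the plane. Clearly $\langle h_+,e\rangle={\cal O}(\ve)$, and the same holds for $h_-$ if $\|x\|\ge1$.

Let $\|x\|<1$, and realize $\cH$ in $L_2(\Phi)$, where $\Phi$ is the spectral measure. The part of $h_-$ with frequencies of norm at most $\varrho$ has norm ${\cal O}(\varrho)$. The translate of $e$ by a fixed $x'$ is $\int f(y)k_{y+x'/r}\dd y$. Its squared distance from $e$ is at most $C\int_{\|y\|\le D}|B_r(y)-B_r(y+x'/r)|\dd y$, which tends to zero. So the characteristic function of the measure $|e|^2\mathrm d\Phi$ tends to one, and the part of $e$ with frequencies above $\varrho$ tends to zero. Thus $|\langle h_-,e\rangle|\le C\varrho+o(1)$ for every $\varrho>0$.
\end{proof}

\begin{lemma}\label{mom}
For $p\ge2$,
\[
\|S[g]\|_p\lesssim\sum_{n=0}^2\ve^{n-2}\sup_y|c_n(g)|+\tau\sup_y\|g(y,\eta_0(y))\|_p .
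\]
The same holds with $\eta_0$ replaced by any centred Gaussian field whose covariance is $B(r(y-y'))+{\cal O}(\ve^2)$.
\end{lemma}

\begin{proof}
The correlations are ${\cal O}(\ve^2(1+|B_r(y-y')|))$, and $B_r$ is locally bounded in $L_2$. The isometry and hypercontractivity give the first sum for the chaoses of orders $n\le2$. For the rest apply (G3) and Minkowski's inequality. The squared norm is bounded by $C\ve^{-4}\sup_y\|g\|_p^2$ times the double integral of the cubed absolute correlation, and this integral is ${\cal O}(\ve^4\tau^2)$.
\end{proof}

\begin{lemma}\label{cond}
Let $\mu$ be admissible and let $E\subset\cH_0$ be a subspace of dimension at most two. Let $p(z|h)$ be the density of $Q$ given that the projection of $W$ on $E$ equals $h$. For $h_1,\dots,h_n\in E$,
\[
\partial_{h_1}\!\cdots\partial_{h_n}p(z|h)\lesssim e^{-\mu|z|}\,\E[\cosh\mu Q\,|\,h]\,\big(1+\|A_0^{1/2}h\|\big)^n\prod_i\|A_0^{1/2}h_i\| .
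\]
Moreover, $\E[\cosh\mu Q\,|\,h]\lesssim\exp(C\|A_0^{1/2}h\|^2)$.
\end{lemma}

\begin{proof}
Let $P'$ be the projection on $\cH_0\ominus E$ and $A'=P'A_0P'$. Given $h$,
\[
Q=\langle A_0h,h\rangle-{\rm Tr}(A_0-A')+2W(P'A_0h)+I_2(A').
\]
Its Laplace transform is $e^{-\zeta{\rm Tr}(A_0-A')}\,\E e^{\zeta I_2(A')}\,e^{q_\zeta(h)}$, where
\[
q_\zeta(h)=\zeta\langle A_0h,h\rangle+2\zeta^2\langle(1-2\zeta A')^{-1}P'A_0h,P'A_0h\rangle .
\]
Let ${\rm Re}\,\zeta=\pm\mu$. The bilinear form of $q_\zeta$ is at most $C(1+|\zeta|)^2\|A_0^{1/2}h\|\,\|A_0^{1/2}h'\|$. Also ${\rm Re}\,q_\zeta\le q_{\pm\mu}$, because ${\rm Re}\frac{\zeta^2}{1-2\zeta t}$ is largest on the real axis for $0\le t\le\lambda_1^0$. Finally, $e^{q_{\pm\mu}(h)}\asymp\E[e^{\pm\mu Q}|h]$, and Lemma~\ref{comp} applies to $I_2(A')$ by interlacing. Differentiate in $h$ and invert.
\end{proof}

The next lemma shows that a remainder of size $\tau$ changes the distribution function only by a quantity of order $\tau^2$, with an exponential weight.

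\begin{lemma}\label{key}
For every admissible $\mu$ there are $\theta,a_0>0$ with the following property. Let $R=S[g]$, where $g$ has rank three and $\sup_y\|g(y,\eta_0(y))\|_2\lesssim1$. Let $\Pi$ be a polynomial of degree at most two in $W|_{\cH_0}$ with $a:=\|\Pi\|_2\le a_0$. Then for all $z\in\R$
\[
P(Q+\Pi+R>z)-P(Q>z)-\den{\Pi}_z\lesssim(\delta_r+a^2)e^{-\mu|z|}+P(|R|\ge1+\theta|z|).
\]
Here $\den\Pi_z$ is the continuous version of the density, and $\den\Pi_z\lesssim a\,e^{-\mu|z|}$.
\end{lemma}

\begin{proof}
By right continuity it suffices to consider almost all $z$. Fix an admissible $\nu>\mu$, define $\theta$ by $\nu(1-3\theta)=\mu$, and put
\[
\w=e^{-\nu|z|},\qquad b^2=\delta_r+a^2,\qquad \kappa=r^{-d}\ve^{-3},\qquad s_0=r^{-d/24}.
\]
By (\ref{delta}) and $\alpha<d/2$ we have $\kappa\log r\le b^3$ and $\kappa\lesssim s_0^2b^2$. Choose $a_0$ so small that $b\le1$ and
\begin{equation}\label{Pi}
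P(|\Pi|\ge1+\theta|z|)\lesssim a^2\w .
\end{equation}
Let $C_*=d/(\theta\nu)$, and fix $N$ so that $r^{-N}\lesssim b^2e^{-\mu|z|}$ for $|z|\le C_*\log r$. Quantities of order $r^{-N}$ will be called negligible. Let $u_1,\dots,u_m$ be the first eigenvectors of $A_0$, where $m\ge6$ is so large that $s_0^{m/2-1}$ is negligible. By (\ref{reg}) the functions $u_j(y)$ are bounded. Put $\xi_j=W(u_j)$, and let $\nabla$ be the gradient in $\xi\in\R^m$.

\medskip\noindent\emph{Step 1: splitting $g$.}
Take $J>\max(d,3)$ with $\ve^{J-1}\le r^{-d}$. Let $\psi$ be a smooth function supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,J$. Put $\psi_\sigma=\sigma^{-1}\psi(\cdot/\sigma)$, $\sigma_i=2^{-i}\ve$, $\tilde g=g\one_{\{|w|\le\log r\}}$, and
\[
g_0=\psi_{\sigma_0}*\tilde g,\qquad g_i=(\psi_{\sigma_i}-\psi_{\sigma_{i-1}})*\tilde g,\qquad S_i=S[g_i].
\]
The $L_1$-norm of $S[g-\tilde g]$ and the coefficients $c_n(g-\tilde g)$ decay faster than any power of $r$. All $g_i$ vanish for $|w|>2\log r$. On the remaining interval $\ve|w|\le1$, so the density of $\eta_0(y)$ changes by a bounded factor over distances ${\cal O}(\ve)$.

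For $i\ge1$, both $g_i$ and $\sigma_ig_i'$ have the form $\sigma_i^Jf^{(J)}$. Here $f=\chi_{\sigma_i}*\tilde g$, and $\chi$ is one of two fixed test functions with integral zero. Let $n_i(y)$ be the sum of the $L_2$-norms, under the law of $\eta_0(y)$, of $g_i$, $\sigma_ig_i'$ and the two functions $f$. Cutting $\tilde g$ into pieces supported on intervals of length $\ve$ and using Plancherel's theorem, we get $\sum_in_i^2(y)\lesssim1$. Put $n_i^2=\int n_i^2(y)\dd y$. We claim that for $i\ge1$
\begin{equation}\label{rough}
\den{S_i^2}_z\lesssim2^{-i}\kappa\,n_i^2\,\w,\qquad \den{\|\nabla S_i\|^2}_z\lesssim2^{i}\kappa\,n_i^2\,\w .
\end{equation}

Write $\eta_0(y)=\sqrt{v(y)}\,w_1$ and $\eta_0(y')=\sqrt{v(y')}(\gamma w_1+\sqrt{1-\gamma^2}\,w_2)$, where $w_j=W(h_j)$ and $h_1,h_2$ are orthonormal. By (\ref{reg}), $\|A_0^{1/2}h_1\|\lesssim\ve$. The density $\den{g_i(y,\eta_0(y))g_i(y',\eta_0(y'))}_z$ is the integral of the product of the two functions against $\phi(w_1)\phi(w_2)p(z|w_1h_1+w_2h_2)$. Integrate by parts $J$ times in $w_2$. By Lemma~\ref{cond} the result is at most
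\[
C\w\Big(\frac{\sigma_i}{\sqrt{1-\gamma^2}}\Big)^J\,\E\big[\,|g_i(y,\eta_0(y))|\,|f(y',\eta_0(y'))|\,(1+|w_2|)^J\cosh\nu Q\,\big].
\]
Apply the Cauchy--Schwarz inequality, attaching $(1+|w_2|)^J$ to the first factor. By H\"older's inequality and Lemma~\ref{cond} with a slightly larger exponent, $\E[(1+|w_2|)^{2J}\cosh\nu Q\,|\,w_1]\lesssim1$ on the support of $g_i$. Likewise $\E[\cosh\nu Q\,|\,\eta_0(y')]\lesssim1$ on the support of $f$. So the expectation is ${\cal O}(n_i(y)n_i(y'))$. Without integration by parts the same argument gives the bound $C\w\,n_i(y)n_i(y')$. By Lemma~\ref{corr} and Schur's test,
\[
\den{S_i^2}_z\lesssim\w\,n_i^2\ve^{-4}\!\!\int_{\|y\|\le D}\!\!\min\Big(1,\frac{\sigma_i}{\min(1,r\|y\|)}\Big)^J\!\dd y\lesssim\w\,n_i^2\ve^{-4}(r^{-d}\sigma_i^d+\sigma_i^J)\lesssim2^{-i}\kappa\,n_i^2\w .
\]
Since $\partial S_i/\partial\xi_j=2^iS[u_j(y)\sigma_ig_i']$, the second bound in (\ref{rough}) follows in the same way.

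Integrating (\ref{rough}) in $z$, we find $i_1\lesssim\log r$ such that $\tilde R=\sum_{i=0}^{i_1}S_i$ satisfies $\|R-\tilde R\|_1\le r^{-2N}$. Moreover,
\begin{equation}\label{first}
\den{\tilde R}_z\lesssim\ve^2\w .
\end{equation}
Indeed, $p(z|w_1h_1)$ is even in $w_1$. By Lemma~\ref{cond}, on the support of $\sum_{i\le i_1}g_i$ it equals a combination of $1$ and $w_1^2$ with coefficients ${\cal O}(\w)$, up to an error ${\cal O}(\ve^4w_1^4\w)$. The coefficients $c_0$ and $c_2$ of $\sum_{i\le i_1}g_i$ are ${\cal O}(\ve^4)$. This gives (\ref{first}).

\medskip\noindent\emph{Step 2: the smooth part.}
Let $T=\Pi+S_0$. For every partial derivative $\partial$ in $\xi$ of a fixed order $j\ge0$,
\begin{equation}\label{smooth}
\E[(\partial T)^2\cosh\nu Q]\lesssim b^2 .
\end{equation}
For $\Pi$ this follows from H\"older's inequality and hypercontractivity, with $a^2$ in place of $b^2$. Next, $\partial S_0=S[g^*]$, where $g^*$ is $\ve^jg_0^{(j)}$ times a bounded function of $y$. Its $L_2$-norm is bounded. Since $c_n(g_0)=c_n(g)+{\cal O}(\ve^J)$ and $c_n(g_0^{(j)})=c_{n+j}(g_0)$, we have $c_n(g^*)\lesssim\ve^{3-n}$ for $n\le2$.

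Under the probability measure proportional to $e^{\pm\nu Q}\mathrm dP$, the field $\eta_0$ is Gaussian with covariance $\ve^2\langle(1\mp2\nu A_0)^{-1}k_y^0,k^0_{y'}\rangle$. By (\ref{reg}) this is $B(r(y-y'))+{\cal O}(\ve^2)$. By the heat equation, the change of variance alters $c_n$ by ${\cal O}(\ve^2|c_{n+2}|+\ve^4)$, so the bounds on $c_n(g^*)$ persist. Lemma~\ref{mom} now gives (\ref{smooth}).

\medskip\noindent\emph{Step 3: rays.}
Let $s=\sum_{j\le m}\lambda_j^0\xi_j^2$ and $\xi=\sqrt s\,\vartheta$. Condition on $\vartheta$ and on the part of $W$ orthogonal to $u_1,\dots,u_m$. Then $\bar s=z-(Q-s)$ is fixed, and $s$ has a density $p(s)$ proportional to $s^{m/2-1}e^{-s\|\vartheta\|^2/2}$ on $(0,\infty)$, with $\|\vartheta\|\asymp1$. Regarding a random variable $Y$ as a function of $s$, we have
\[
\den{Y}_z=\E[p(\bar s)Y(\bar s)],\qquad \E\int_{|s-\bar s|\le\ell}p(s)Y(s)\dd s=\int_{|z'-z|\le\ell}\den Y_{z'}\dd z' .
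\]

Let $T^*(\xi)$ be the supremum of $|T|+\|\nabla T\|$ over the ball with centre $\xi$ and radius $C/(1+\|\xi\|)$. On such a ball $s$ and the logarithm of the Gaussian density vary by ${\cal O}(1)$. By Sobolev's inequality, $T^{*2}$ is bounded by $C$ times the averages over the ball of $(\partial T)^2$, for derivatives of orders up to $m+1$. Also $p(\bar s)(1+\bar s^{-2})\lesssim\int_{|s-\bar s|\le1}p(s)\dd s$, and this piece of the ray lies in a ball of the same kind. Hence, by Fubini's theorem and (\ref{smooth}),
\begin{equation}\label{Tstar}
\den{T^{*2}(1+s^{-2})}_z\lesssim\sum_\partial\E[(\partial T)^2;|Q-z|\le C]\lesssim b^2\w .
\end{equation}
Similarly $\den{1+s^{-2}}_z\lesssim\w$ and $\den{\Pi^2}_z\lesssim a^2\w$. Therefore $\den\Pi_z\lesssim a\w$.

Put $U=\Pi+\tilde R$ and $\varpi=1+s^{-2}\one_{\{s\ge s_0\}}$. By (\ref{rough}), (\ref{Tstar}) and $\kappa\lesssim s_0^2b^2$,
\begin{equation}\label{U}
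\den{U^2\varpi}_z\lesssim b^2\w .
\end{equation}

Let ${\cal I}=[\bar s-\bar\ell,\bar s+\bar\ell]$ with $\bar\ell=\min(1,\bar s)/2$, and let $\cal I$ be empty if $\bar s\le0$. On $\cal I$ we have $p\asymp p(\bar s)$, $|p'|\lesssim p(\bar s)/\bar\ell$ and $|\partial Y/\partial s|\lesssim\bar\ell^{-1/2}\|\nabla Y\|$. We claim that
\begin{equation}\label{lip}
\E[p(\bar s)\,\bar\ell\,Y_*^2]\lesssim b^2\w,\qquad\text{where}\quad Y_*=\sup_{s\in\cal I}\frac{|U(s)-U(\bar s)|}{|s-\bar s|+b}.
\end{equation}
The contribution of $T$ is covered by (\ref{Tstar}). For $\ell=b,2b,4b,\dots$, $\ell\le2$, let $O_{i,\ell}$ be the oscillation of $S_i$ on ${\cal I}_\ell={\cal I}\cap[\bar s-\ell,\bar s+\ell]$. Then
\[
\bar\ell\,O_{i,\ell}^2\lesssim\min\Big(\ell\int_{{\cal I}_\ell}\|\nabla S_i\|^2\dd s,\ \ \frac1\ell\int_{{\cal I}_\ell}S_i^2\dd s+\int_{{\cal I}_\ell}|S_i|\,\|\nabla S_i\|\dd s\Big).
\]
Use the first bound if $2^i\ell\le1$ and the second otherwise. In both cases (\ref{rough}) gives $\E[p(\bar s)\bar\ell\,O_{i,\ell}^2]\lesssim\ell\kappa n_i^2\w$. Since $(\sum_{i\le i_1}n_i)^2\lesssim\log r$, the contribution of $S_1+\dots+S_{i_1}$ to (\ref{lip}) is at most
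\[
C\sum_\ell\ell^{-1}\kappa\w\log r\lesssim b^{-1}\kappa\w\log r\le b^2\w .
\]

\medskip\noindent\emph{Step 4: conclusion.}
The events $\{Q+\Pi+R>z\}$ and $\{Q>z\}$ can differ only if $|Q-z|\le|\Pi+R|$. For $|z|>C_*\log r$ the lemma therefore follows from (\ref{Pi}), the bound $\den\Pi_z\lesssim a\w$, and
\[
P(|Q|\ge(1-2\theta)|z|-2)\lesssim r^{-d}e^{-\mu|z|}.
\]
Let $|z|\le C_*\log r$. Outside an event of negligible probability, $|R-\tilde R|\le r^{-N}$. Replacing $\Pi$ by $\Pi\pm r^{-N}$, we see that it suffices to treat $P(Q+U>z)$, with the error term $P(|\tilde R|\ge2+\theta|z|)$.

If $s\notin\cal I$, then $|Q-z|\ge\min(1,s)/3$. So the events $\{Q+U>z\}$ and $\{Q>z\}$ can differ for such $s$ only if $|U|\ge|Q-z|\ge\min(1,s)/3$. The probability of this is at most
\[
P(s<s_0)+P(|\Pi|\ge1+\theta|z|)+P(|\tilde R|\ge2+\theta|z|)+9\,\E\big[U^2\varpi;\,|Q|\ge(1-2\theta)|z|-3\big].
\]
By (\ref{Pi}) and (\ref{U}) this is of the required order.

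It remains to estimate the expectation of
\[
{\cal D}=\int_{\cal I}p(s)\big(\one_{\{s+U(s)>\bar s\}}-\one_{\{s>\bar s\}}\big)\dd s-p(\bar s)U(\bar s).
\]
Replacing $U(s)$ by $U(\bar s)$ changes the first indicator only where $|s-\bar s+U(\bar s)|\le Y_*(|s-\bar s|+b)$. This set has length ${\cal O}(Y_*(|U(\bar s)|+b))$ if $Y_*\le1/2$, and at most $8\bar\ell Y_*^2$ otherwise. After the replacement, the bound on $p'$ shows that the expression is ${\cal O}(p(\bar s)U^2(\bar s)/\bar\ell)$. This is also true if $|U(\bar s)|>\bar\ell$, when both terms are ${\cal O}(p(\bar s)|U(\bar s)|)$. Thus
\[
{\cal D}\lesssim p(\bar s)\Big(\bar\ell\,Y_*^2+\frac{U^2(\bar s)+b^2}{\bar\ell}\Big).
\]
For $\bar s\ge s_0$ we have $1/\bar\ell\lesssim\varpi(\bar s)$. For $\bar s<s_0$ we use instead ${\cal D}\lesssim p(\bar s)(1+U^2(\bar s))$, and there $p(\bar s)$ is negligible. By (\ref{U}) and (\ref{lip}), $\E|{\cal D}|\lesssim b^2e^{-\mu|z|}$. Finally, $\E[p(\bar s)U(\bar s)]=\den\Pi_z+{\cal O}(\ve^2\w)$ by (\ref{first}).
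\end{proof}

\begin{lemma}\label{tail}
Let $g$ have rank three and satisfy Assumption~{\rm\ref{a2}} uniformly in $y$. For every $M\ge1$ there is $c>0$ such that
\[
P(|S[g]|\ge z)\lesssim\tau^2e^{-Mz},\qquad 1\le z\le c\,\ve^{-2}.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$. Split $\eta_0=\eta_\flat+\eta_\sharp$ into independent parts, where $\eta_\flat$ corresponds to the eigenvalues of $A_0$ exceeding $\theta\ve^2$. The covariance operator of $\eta_\sharp$ on $L_2(\Delta)$ has norm at most $\theta\ve^4$.

The variance $v_\flat(y)$ of $\eta_\flat(y)$ tends to zero uniformly. To see this, let $\bar k_y$ be the average of $k_{y'}$ over the ball $\|y'-y\|\le\varrho$. By (\ref{reg}),
\[
v_\flat(y)^{1/2}\le\ve\|\bar k_y\|+C\theta^{-1/2}\|A^{1/2}(k_y-\bar k_y)\| .
\]
For fixed $\varrho$ the norm $\|\bar k_y\|$ is bounded. The last norm is uniformly small for small $\varrho$ and large $r$, because $B_r\to B_\infty$ locally in $L_2$.

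Let $g=g_1+g_2$ with $g_1=g\one_{\{|w|\le\log r\}}$, and let $\E_\flat$ be the conditional expectation given $\eta_\flat$. Then $S[g]=R_1+R_2+R_3$, where
\[
R_1=\E_\flat S[g],\qquad R_2=S[g_2]-\E_\flat S[g_2],\qquad R_3=S[g_1]-\E_\flat S[g_1].
\]
Put $\Theta=\int\E_\flat g_1^2(y,\eta_0(y))\dd y$. We show that for $1\le t\le1/\ve$, outside an event of probability $e^{-t^2/2}$,
\begin{equation}\label{iso}
|R_1|+|R_2|\lesssim o(1)\,t^2+\ve t^3,\qquad \Theta\lesssim1+\ve^2t^2(\log r)^{2p_0}.
\end{equation}
Here the constants do not depend on $\theta$ once $r\ge r_0(\theta)$. By (G1), it suffices to prove (\ref{iso}) for all realizations in a set of probability $1/2$, after a shift of $W$ by any $h$ with $\|h\|\le t$. Such a shift adds $\ve h(y)$ to $\eta_0(y)$, and a function of the same form to $\eta_\flat(y)$.

We have
\[
|g_2(y,w+s)|\lesssim(1+|w|)^{p_0}\one_{\{2|w|>\log r\}}+|s|^{p_0},\qquad g_1^2(y,w+s)\lesssim(1+|w|)^{2p_0}+(\log r)^{2p_0}s^2 .
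\]
Together with (\ref{young}) and Markov's inequality, these give (\ref{iso}) for $R_2$ and $\Theta$.

Next, $R_1=\ve^{-2}\int\bar g(y,\eta_\flat(y))\dd y$. The function $\bar g$ and its first three derivatives are ${\cal O}((1+|w|)^{p_0})$, and $\E\bar g^{(j)}(y,\eta_\flat(y))=0$ for $j\le2$. Let $B_\flat$ be the covariance of $\eta_\flat$. Differentiation with respect to the covariance shows that
\[
\E\,\bar g^{(j)}(y,\eta_\flat(y))\,\bar g^{(j)}(y',\eta_\flat(y'))\lesssim|B_\flat(y,y')|^{3-j},\qquad j\le2 .
\]
Hence, in the Hilbert--Schmidt norm,
\[
\E\|\mathrm D^jR_1\|^2\lesssim\ve^{-4}\iint|B_\flat|^3\dd y\dd y'\le\sup_yv_\flat(y)\,{\rm Tr}A_0^2\to0,\qquad j\le2 .
\]
So the Taylor polynomial of degree two of $R_1$ in the shift is $o(1)t^2$ on a set of probability close to one. The remainder is at most
\[
C\ve^{-2}\int(1+|\eta_\flat(y)|)^{p_0}\big(|\ve h(y)|^3+|\ve h(y)|^{p_0}\big)\dd y .
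\]
By H\"older's inequality, (\ref{young}) and $p_0<2d/\alpha$, this is at most $\ve t^3$ times a random variable that does not depend on $h$ and has bounded mean. This proves (\ref{iso}).

For $R_3$ we use the following inequality, valid for bounded measurable $f$ and $\varsigma=2\theta\ve^4$:
\[
\log\E\exp\int f(y,\eta_\sharp(y))\dd y\le\frac1\varsigma\int\log\E\exp\big(\varsigma f(y,\eta_\sharp(y))\big)\dd y .
\]
For continuous $f$, apply (G2) to the averages of $\eta_\sharp$ over small cells $\Delta_i$, with $p_i=\varsigma/|\Delta_i|$, and refine the partition. This is allowed because the variances of the averages exceed $1/2$. The general case follows by bounded convergence.

Given $\eta_\flat$, take $f=\pm t\theta^{-1/2}\ve^{-2}(g_1-\E_\flat g_1)$. Then $|\varsigma f|\lesssim\ve(\log r)^{p_0}\to0$, and therefore
\[
\log\E_\flat\exp(\pm t\theta^{-1/2}R_3)\le2t^2\Theta .
\]
Hence $|R_3|\le\sqrt\theta\,t(1+2\Theta)$ outside an event of probability $2e^{-t^2}$. Combining this with (\ref{iso}),
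\[
P\big(|S[g]|>C(\sqrt\theta+\ve t)t^2\big)\le3e^{-t^2/2},\qquad r\ge r_0(\theta).
\]
With $t^2=4Mz$ and small $\theta$ and $c$ we get $P(|S[g]|\ge z)\le3e^{-2Mz}$. By Lemma~\ref{mom} the same probability is ${\cal O}(\tau^4)$. Take the geometric mean of the two bounds.
\end{proof}

We now construct the Cram\'er series. Define the entire function
\[
V(s)=\frac2{C_2}\E\,G(s+Z)=\frac2{C_2}\sum_{j\ge2}\frac{C_j}{j!}s^j=s^2+\dots
\]
The Euler--Lagrange equations for the cheapest shift $f$ of the field that produces the mean $u^2$ are
\begin{equation}\label{EL}
f=\beta\,\cK_rV'(f),\qquad \int V(f(y))\dd y=u^2 .
\end{equation}

\begin{lemma}\label{series}
There is $u_0>0$ such that for large $r$ and $|u|\le u_0$ the system {\rm(\ref{EL})} has a solution $(f_u,\beta_u)\in L_\infty(\Delta)\times\R$, analytic in $u$, with
\[
f_u=u(\varphi_r+{\cal O}(|u|)),\qquad \beta_u=\frac1{2\lambda_{1,r}}+{\cal O}(|u|).
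\]
Here $\varphi_r$ is the first normalized eigenfunction of $\cK_r$, with $\int\varphi_r\varphi\dd y>0$. The function
\begin{equation}\label{Lam}
\Lambda_r(u)=\frac1{2\lambda_1}-\frac{\beta_u}{2u^2}\int f_uV'(f_u)\dd y
\end{equation}
is analytic and uniformly bounded in a complex disc $|u|\le u_0$, and $\Lambda_r(0)=\frac1{2\lambda_1}-\frac1{2\lambda_{1,r}}$. Moreover, $\Lambda_r=\Lambda+{\cal O}(\omega')$, where $\Lambda$ is defined in the same way from $\cK$. If $j\ge3$ is the least index with $C_j\neq0$, then
\begin{equation}\label{lead}
\Lambda(u)=\ell_j\,u^{j-2}+{\cal O}(|u|^{j-1}),\qquad \ell_j=\frac{C_j}{j!\,C_2\lambda_1}\int\varphi^j\dd y\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $f=uF$. The equations become $F=\beta\cK_r[V'(uF)/u]$ and $\int V(uF)u^{-2}\dd y=1$. They are analytic in $F$, $\beta$, $u$ and in the operator, regarded as acting on $L_\infty(\Delta)$. For $u=0$ and the operator $\cK$ they are solved by $(\varphi,1/(2\lambda_1))$. The linearization there is
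\[
(\dot F,\dot\beta)\mapsto\Big(\dot F-\lambda_1^{-1}\cK\dot F-2\lambda_1\dot\beta\varphi,\ 2\int\varphi\dot F\dd y\Big).
\]
It is injective because $\lambda_1$ is simple, and it is a compact perturbation of the identity. So it is invertible. The analytic implicit function theorem and $\|\cK_r-\cK\|\le\omega'$ give everything except (\ref{lead}).

Let $V(s)=s^2+v_js^j+\dots$ and $\epsilon=v_ju^{j-2}\int\varphi^j\dd y$. Integrating the first equation against $\varphi$ gives $2\lambda_1\beta=1-j\epsilon/2+{\cal O}(|u|^{j-1})$. The second equation gives $u^{-2}\int fV'(f)\dd y=2+(j-2)\epsilon+{\cal O}(|u|^{j-1})$. Hence $\Lambda(u)=\epsilon/(2\lambda_1)+{\cal O}(|u|^{j-1})$.
\end{proof}

\section{Main results}\label{s4}

\begin{theorem}\label{cramer}
Let Assumptions~{\rm\ref{a1}} and {\rm\ref{a2}} hold and $H{\rm rank}\,G=2$. There is $c>0$ such that, for all sufficiently large $r$ and uniformly in $0\le x\le c\,r^\alpha/L(r)$,
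\[
\frac{P(X_r>x)}{P(X>x)}=\frac{e^{x\Lambda_r(\ve\sqrt x)}+e^{x\Lambda_r(-\ve\sqrt x)}}2\,\Big(1+{\cal O}\big(\delta_r+\min(\ve^2x^3,\ve\sqrt x)\big)\Big),
\]
where $\ve^2=r^{-\alpha}L(r)$, and $\delta_r$ and $\Lambda_r$ are defined by {\rm(\ref{delta})} and {\rm(\ref{Lam})}.
\end{theorem}

\begin{theorem}\label{nonunif}
Let Assumption~{\rm\ref{a1}} hold, $H{\rm rank}\,G=2$, and $\E|G(Z)|^p<\infty$ for some $p\ge2$. Then for all sufficiently large $r$
\[
|P(X_r\le x)-P(X\le x)|\le\frac{C\,\delta_r}{(1+|x|)^p},\qquad x\in\R .
\]
\end{theorem}

\begin{rem}
The right end of the range in Theorem~\ref{cramer} corresponds to values of $|K_r|$ of order $|\Delta(r)|$. The theorem gives an asymptotic equivalent of $P(X_r>x)$ for all $x=o(r^\alpha/L(r))$. For $0\le x\le\min(\ve^{-2/3},1/\omega')$ it reduces to
\[
P(X_r>x)/P(X>x)=1+{\cal O}(\delta_r+\ve^2x^3+\omega'x).
\]
By Remark~\ref{expl}, Theorem~\ref{nonunif} with $p=2$ contains and strengthens the main theorem of \cite{alo}.
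\end{rem}

\begin{proof}[Proof of Theorem~\ref{nonunif}]
Apply Lemma~\ref{key} with $\cH_0=\cH$, $\Pi=0$, $g=G-H_2$ and a fixed $\mu<1/(2\lambda_1)$. By Lemma~\ref{mom}, $P(|R|\ge1+\theta|x|)\lesssim\tau^p(1+|x|)^{-p}$. By Lemma~\ref{comp} and (\ref{eig}), $P(Q_r>x)-P(X>x)\lesssim\omega e^{-\mu|x|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cramer}]
Put $\lambda=\lambda_{1,r}$, and fix $1/(2\lambda_1)<\mu'<\mu<1/(2\lambda_2)$.

\medskip\noindent\emph{Step 1: the quadratic form.}
Let $F_r(z)=P(\sum_{j\ge2}\lambda_{j,r}(Z_j^2-1)>z)$. Then
\[
P(Q_r>x)=\int_\R\phi(t)F_r(x+\lambda-\lambda t^2)\dd t=e^{-\frac x{2\lambda}}\Psi_r(x),\qquad
\Psi_r(x)=\int_{-\infty}^x\frac{e^{z/(2\lambda)}F_r(z+\lambda)}{\sqrt{2\pi\lambda(x-z)}}\dd z .
\]
The numerator is ${\cal O}(e^{-c|z|})$ and is bounded below on $[-1,0]$. By Lemma~\ref{comp} and (\ref{eig}) it differs from the corresponding function for $X$ by ${\cal O}(\omega e^{-c|z|})$. Hence, for $x\ge0$,
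\begin{equation}\label{Psi}
\Psi_r(x)\asymp(1+x)^{-1/2},\qquad \Psi_r(x)=e^{\frac x{2\lambda_1}}P(X>x)(1+{\cal O}(\omega)).
\end{equation}
Restricting the integral to $z\le x/4$, we also get
\begin{equation}\label{Psi2}
\Psi_r(x')/\Psi_r(x)=1+{\cal O}(|x'/x-1|+e^{-cx}),\qquad x\ge1,\quad x/2\le x'\le2x .
\end{equation}
The same change of variable shows that for fixed $n$
\begin{equation}\label{int}
\int_\R\phi(t)(1+|t|)^ne^{-\mu'|x-\lambda t^2|}\dd t\lesssim(1+x)^{n/2}P(Q_r>x).
\end{equation}

\medskip\noindent\emph{Step 2: conditioning.}
Let $e$ be regular, and let $g(w)$ satisfy Assumption~\ref{a2}. Given $W(e)=t$, we have $\eta(ry)=\ve te(y)+\eta_0(y)$. Put $\Gamma(s,v)=\E g(s+\sqrt vZ)$. The chaos expansion with respect to $\eta_0$ reads
\begin{equation}\label{chaos}
\ve^{-2}\int g(\eta(ry))\dd y=m_t+W(b_t)+I_2(A_t)+R_t,
\end{equation}
\[
m_t=\ve^{-2}\!\int\Gamma\dd y,\qquad b_t=\ve^{-1}\!\int\partial_s\Gamma\,k^0_y\dd y,\qquad A_t=\frac12\int\partial_s^2\Gamma\,k_y^0\otimes k_y^0\dd y,
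\]
where $\Gamma$ is evaluated at $(\ve te(y),v(y))$. For $\ve|t|\le1$ the remainder $R_t$ satisfies the hypotheses of Lemmas~\ref{key} and \ref{tail} uniformly. The function $\Gamma$ is smooth and $\partial_v\Gamma=\frac12\partial_s^2\Gamma$. For bounded $f$, both $\|\int fk_y^0\dd y\|$ and the Hilbert--Schmidt norm of $\int fk^0_y\otimes k_y^0\dd y$ are ${\cal O}(\sup|f|)$.

\medskip\noindent\emph{Step 3: the range $0\le x\le\ve^{-2/5}$.}
Take $e=e_1$ and $g=G-H_2$. Let $\Pi_t[g]$ be the sum of the first three terms in (\ref{chaos}). Given $W(e_1)=t$,
\[
X_r=\lambda(t^2-1)+Q+\Pi_t[g]+R_t,\qquad P(Q>z)=F_r(z).
\]
If $g$ has Hermite rank at least $n\ge3$, then $\partial_s^j\Gamma\lesssim(|s|+\sqrt{1-v})^{n-j}$ for $j\le2$. Hence $\|\Pi_t[g]\|_2\lesssim\ve^{n-2}(1+|t|)^n$.

The values $|t|>C\sqrt{x+\log r}$ have probability ${\cal O}(\ve^2)P(Q_r>x)$ if $C$ is large. For the other values $\|\Pi_t[g]\|_2\to0$. Lemmas~\ref{key} and \ref{tail} then give, with $z=x+\lambda-\lambda t^2$,
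\[
P(X_r>x\,|\,t)=F_r(z)+\den{\Pi_t[g]}_z+{\cal O}\big((\delta_r+\ve^2(1+|t|)^6)e^{-\mu|z|}\big).
\]
The map $W\mapsto-W$ preserves $Q$, and the even part $g_{\rm ev}$ of $g$ has rank at least four. Therefore
\[
\den{\Pi_t[g]}_z+\den{\Pi_{-t}[g]}_z=2\den{\Pi_t[g_{\rm ev}]}_z\lesssim\ve^2(1+|t|)^4e^{-\mu|z|}.
\]
Integrating in $t$ and using (\ref{int}) and (\ref{Psi}), we obtain
\[
P(X_r>x)=P(X>x)\,e^{x\Lambda_r(0)}\big(1+{\cal O}(\delta_r+\ve^2x^3)\big).
\]
In this range $\ve^2x^3\le\ve\sqrt x$, and the half-sum in the theorem equals $e^{x\Lambda_r(0)}(1+{\cal O}(\ve^2+\ve^2x^3))$. So the theorem holds here.

\medskip\noindent\emph{Step 4: the range $\ve^{-2/5}\le x\le c\,\ve^{-2}$.}
Let $u=\pm\ve\sqrt x$. Then $|u|\le\sqrt c$, and $c$ will be taken small. Define
\[
h=\ve^{-1}\beta_u\int V'(f_u(y))k_y\dd y,\qquad t_u=\|h\|,\qquad e=h/t_u .
\]
By (\ref{EL}) and (\ref{Lam}),
\begin{equation}\label{tu}
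\ve t_ue(y)=f_u(y),\qquad \frac{t_u^2}2=\frac x{2\lambda_1}-x\Lambda_r(u),\qquad \lambda t_u^2=x(1+{\cal O}(|u|)).
\end{equation}
By Lemma~\ref{series}, $e$ is regular and $\|e\mp e_1\|\lesssim|u|$. So $A_0$ is within ${\cal O}(|u|)$ in the Hilbert--Schmidt norm of the compression of $A$ to $e_1^\perp$. In particular $\mu$ is admissible, and by Lemma~\ref{comp}
\begin{equation}\label{QF}
P(Q>z)-F_r(z)\lesssim|u|e^{-\mu|z|}.
\end{equation}

Use (\ref{chaos}) with $g=G$ and $-3t_u/4\le t\le2t_u$, and put $z=\lambda(t_u^2-t^2)$. We have $\Gamma(s,v)=V(s)-\frac12(1-v)V''(s)+{\cal O}(\ve^4)$ and $\int e^2(y)\dd y=\lambda+{\cal O}(|u|)$. The function $t\mapsto\ve^{-2}\int V(\ve te(y))\dd y$ equals $x$ at $t_u$ and has derivative $2\lambda t(1+{\cal O}(|u|))$. Hence
\[
z':=x-m_t=z+\lambda+{\cal O}(|u|(1+|z|)).
\]
The choice of $h$ removes the linear term: $\int V'(\ve t_ue(y))k_y^0\dd y=0$, since $P_0h=0$. Moreover,
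\[
V'(\ve te(y))-\frac t{t_u}V'(\ve t_ue(y))\lesssim\ve^2|t|\,|t-t_u|\lesssim\ve^2|z| .
\]
Thus $\|b_t\|\lesssim\ve(1+|z|)$. Also $A_t-A_0$ has Hilbert--Schmidt norm ${\cal O}(|u|)$. So $X_r-m_t=Q+\Pi+R_t$, where $\Pi=W(b_t)+I_2(A_t-A_0)$ and $\|\Pi\|_2\lesssim|u|+\ve|z|$.

We claim that
\begin{equation}\label{condprob}
P(X_r>x\,|\,W(e)=t)=F_r(z+\lambda)+{\cal O}\big((\delta_r+|u|)e^{-\mu'|z|}\big).
\end{equation}
If $|z|\le c_1/\ve$ with a small constant $c_1$, then $\|\Pi\|_2\le a_0$. In this case (\ref{condprob}) follows from Lemmas~\ref{key} and \ref{tail} at the point $z'$, from (\ref{QF}), and from the density bound in Lemma~\ref{comp}. The gap between $\mu$ and $\mu'$ absorbs the difference between $z'$ and $z+\lambda$, as well as the powers of $|z|$.

Now let $|z|>c_1/\ve$, and recall that $|z|\lesssim x\le c\,\ve^{-2}$. Fix a small $\theta'>0$. Each of $|W(b_t)|$, $|I_2(A_t-A_0)|$ and $|R_t|$ exceeds $\theta'|z|$ with probability ${\cal O}(e^{-\mu|z|})$, provided $c$ is small. For these three variables this follows from the Gaussian tail bound $2e^{-c'/\ve^2}$, from hypercontractivity, and from Lemma~\ref{tail}, respectively. Consequently both probabilities in (\ref{condprob}) differ from $\one_{\{z<0\}}$ by ${\cal O}(e^{-\mu''|z|})$ for some $\mu''>\mu'$. This is ${\cal O}(\ve e^{-\mu'|z|})$, which proves (\ref{condprob}).

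Integrate (\ref{condprob}) and use (\ref{int}). The events $\{X_r>x,\ |W(e)|\le3t_u/4\}$ and $\{W(e)>2t_u\}$ have probabilities ${\cal O}(e^{-c'x})P(Q_r>\lambda t_u^2)$, and $e^{-c'x}\lesssim|u|$. Therefore
\[
P(X_r>x,\ W(e)>t_u/2)=\tfrac12P(Q_r>\lambda t_u^2)\big(1+{\cal O}(\delta_r+|u|)\big).
\]
By (\ref{Psi}), (\ref{Psi2}) and (\ref{tu}), the right-hand side equals
\[
\tfrac12P(X>x)\,e^{x\Lambda_r(u)}\big(1+{\cal O}(\delta_r+|u|)\big).
\]

It remains to add the two signs. Let $e^\pm$ and $t_\pm$ correspond to $u=\pm\ve\sqrt x$. Exactly one of the events $\{W(e^\pm)>t_\pm/2\}$ occurs, unless $|W(e^+)|\le3t_+/4$ or $|W(e^++e^-)|\ge t_+/8$. The first exception has just been estimated. Since $\|e^++e^-\|\lesssim|u|$, the second has probability at most $2\exp(-c'x/u^2)$. For small $c$ this is ${\cal O}(e^{-x})$ times the main term. As $\ve\sqrt x\le\ve^2x^3$ in the present range, the proof is complete.
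\end{proof}

\begin{corollary}\label{zone}
Under the hypotheses of Theorem~{\rm\ref{cramer}}, let $j\ge3$ be the least index with $C_j\ne0$, and put $x_r=(r^\alpha/L(r))^{1-2/j}$. Suppose that $\omega'x_r\to0$. Then, uniformly for $y$ in bounded subsets of $[0,\infty)$,
\[
\frac{P(X_r>yx_r)}{P(X>yx_r)}\to\begin{cases}\cosh(\ell_jy^{j/2}),& j\text{ odd},\\ \exp(\ell_jy^{j/2}),& j\text{ even}.\end{cases}
\]
In particular, the ratio of the tails tends to one uniformly on $[0,x]$ if and only if $x=o(x_r)$.
\end{corollary}

\begin{proof}
For $x=yx_r$, Lemma~\ref{series} gives $x\Lambda_r(\pm\ve\sqrt x)=(\pm1)^j\ell_jy^{j/2}+o(1)$.
\end{proof}

In the setting of Remark~\ref{expl}, the condition $\omega'x_r\to0$ holds whenever $q>\alpha(1-2/j)$.

\section{Examples}\label{s5}

\begin{example}
Let $B(x)=(1+\|x\|^2)^{-\alpha/2}$ be the Cauchy covariance function, and let $d\le4$. Then $q=2$ and $\delta_r\asymp\tau^2$. This is of order $r^{-\min(\alpha,d-2\alpha)}$, with a factor $\log r$ if $\alpha=d/3$. We show that the factor $\delta_r$ in Theorem~\ref{nonunif} cannot be lowered.

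The variances of $X_r$ for $G=H_2$ and $G=H_2+H_3$ differ by $6\ve^2\iint B_r^3(y-y')\dd y\dd y'\asymp\tau^2$. So for each $r$ one of these two functions satisfies $|\E X_r^2-\E X^2|\ge c\,\delta_r$. Let $\rho$ be the corresponding Kolmogorov distance. Theorem~\ref{nonunif} with $p=3$ gives
\[
c\,\delta_r\le\int_\R2|x|\min\big(\rho,\,C\delta_r(1+|x|)^{-3}\big)\dd x\lesssim\rho^{1/3}\delta_r^{2/3}.
\]
Hence $\rho\ge c'\delta_r$.
\end{example}

\begin{example}
For the same field take $G(w)=\one_{\{|w|>a\}}-P(|Z|>a)$ with $a>0$. Then $K_r$ is the centred sojourn measure of $|\eta|$ above the level $a$. We have $C_j=2H_{j-1}(a)\phi(a)$ for even $j\ge2$, and $C_j=0$ for odd $j$. If $a\ne\sqrt3$, Corollary~\ref{zone} gives
\[
\frac{P(X_r>yr^{\alpha/2})}{P(X>yr^{\alpha/2})}\to\exp\Big(\frac{(a^2-3)\,y^2}{24\lambda_1}\int_\Delta\varphi^4(y')\dd y'\Big).
\]
So the Rosenblatt-type approximation overestimates the tail for $a<\sqrt3$ and underestimates it for $a>\sqrt3$. For $a=\sqrt3$ we have $C_4=0\neq C_6$, and the zone of convergence widens from $o(r^{\alpha/2})$ to $o(r^{2\alpha/3})$.
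\end{example}

\begin{example}
The exponent $2d/\alpha$ in Assumption~\ref{a2} cannot be increased. Let $G=H_2+H_p$ with even $p\ge6$, and let the origin be an interior point of $\Delta$. Theorem~\ref{cramer} applies if $p<2d/\alpha$. Suppose that $p>2d/\alpha$.

Shift $W$ by $h=M\ve k_0$, which has norm $M$. The mean of $X_r$ becomes
\[
\ve^{-2}\int\big(M^2B^2(ry)+M^pB^p(ry)\big)\dd y\ge c\,\ve^{-2}r^{-d}M^p .
\]
This exceeds $\ve^{-2}$ for $M=Cr^{d/p}$. By hypercontractivity, a Gaussian polynomial of degree $p$ is at least its mean with probability $c_p>0$. The Cameron--Martin formula and the Cauchy--Schwarz inequality therefore give
\[
P(X_r>\ve^{-2})\ge c_p^2e^{-M^2}=\exp(-o(\ve^{-2})).
\]
The conclusion of Theorem~\ref{cramer} would bound this probability by $\exp(-c\,\ve^{-2})$, so it fails.
\end{example}

\section{Concluding Remarks}\label{s6}

For functionals of Hermite rank two, the Rosenblatt-type approximation of the upper tail is now described with a relative error bound on the same scale as in the classical Cram\'er--Petrov theorem, that is, up to deviations proportional to the volume. The description uses only the covariance function and the Hermite coefficients of $G$. The spectral assumptions of \cite{alo,alov} are not needed, and the slowly varying factor is arbitrary.

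Some questions are not settled here. The boundary case $p_0=2d/\alpha$ of Assumption~\ref{a2} is not covered. The constant $c$ in Theorem~\ref{cramer} is not explicit, and for larger deviations the minimizers of the action need not lie on the two branches of Lemma~\ref{series}. For the lower tail of $X_r$ we have only the absolute bound of Theorem~\ref{nonunif}, because there a growing number of eigenvalues contributes. Finally, for ranks greater than two our method would require non-degeneracy of the maximizers of $\int h^j(y)\dd y$ on the unit sphere, which we have not established.

\end{document}
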